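# A short proof of the four-translate version of Freiman's 3k−4 theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Leader and Tiba proved that if $A,B\subset\mathbb Z$ have size $n$, and any four translates of $A$ by elements of $B$ cover at most $(2+\varepsilon)n-1$ points, where $\varepsilon$ is small, then $B$ lies in an arithmetic progression of size $(1+\varepsilon+O(\varepsilon^2))n$, and $A$ differs from a translate of it in $O(\varepsilon n)$ points. We give a short, self-contained proof by counting. A brief further argument removes the $O(\varepsilon^2)$ term, which makes the bound for $B$ sharp.

## 1. Introduction

Let $A,B\subset\mathbb Z$ with $|A|=|B|=n$. Freiman's $3k-4$ theorem [5], in its version for two sets (see Lev–Smeliansky [8] and Stanchescu [10]), says that if $|A+B|=2n-1+r$ with $r\le n-3$, then $A$ and $B$ lie in arithmetic progressions of size $n+r$ with the same difference.

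Bollobás, Leader and Tiba showed in [1] that three translates of $A$ by suitable elements of $B$ already cover $2n-1$ points. In [2] they proved the following inverse theorem.

**Theorem 1** ([2, Theorem 2]). *There are constants $c,\varepsilon_0>0$ such that the following holds for all $\varepsilon<\varepsilon_0$. Let $A,B\subset\mathbb Z$ with $|A|=|B|=n\ge1$, and suppose that*
$$|A+\{b_1,b_2,b_3,b_4\}|\le(2+\varepsilon)n-1\qquad\text{for all }b_1,b_2,b_3,b_4\in B.$$
*Then there are arithmetic progressions $P,Q$ of size $\lfloor(1+\varepsilon+c\varepsilon^2)n\rfloor$, with the same difference, such that $B\subseteq Q$ and $|A\,\triangle\,P|\le c\varepsilon n$.*

To my knowledge, the proof in [2] is the only previous one. It takes five auxiliary results from [1]. With these and Kneser's theorem it obtains a weak version, with errors of order $\varepsilon^{1/8}n$. It then proves a delicate boosting theorem by case analysis and applies it twice.

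Later work on few translates, by Fox, Luo, Pham and Zhou [4], Jing and Mudgal [7], and Campos, Dahia and Marciano [3], concerns lower bounds in other settings. Shao and Xu [9] proved a different strengthening of the $3k-4$ theorem, in which almost all pairs in $A\times B$ are summed.

### What is new

The main contribution is a direct proof of Theorem 1 that quotes no other result. We prove it in the following explicit form. Define the integer $r$ by
$$\max_{b,b'\in B}\big|A+\{\min B,\,b,\,b',\,\max B\}\big|=2n-1+r,$$
and let $Q$ be the shortest arithmetic progression containing $B$.

**Theorem 2.** *Suppose that $r\le n/1000$. Then $r\ge0$,*
$$|Q|\le n+r+120000\,r^2/n,$$
*and some $n$-term arithmetic progression $P$, with the same difference as $Q$, satisfies $|A\setminus P|\le240r$.*

This gives Theorem 1 with $\varepsilon_0=10^{-3}$ and $c=120000$. Indeed, the hypothesis of Theorem 1 implies $r\le\varepsilon n$. After extending $P$ and $Q$ to the required size, we have
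$$|A\,\triangle\,P|\le480r+(\varepsilon+c\varepsilon^2)n\le601\,\varepsilon n.$$

Section 3, which is not needed for Theorem 1, removes the quadratic term and recovers exactly Freiman's bound for $B$.

**Theorem 3.** *If $r\le n/20000$, then $|Q|\le n+r$.*

Equality holds for $A=\{0,\dots,n-1\}$ and $B=\{0,\dots,n-2\}\cup\{n-1+r\}$.

### The idea

We take the two endpoints of $B$, one random element, and one *arbitrary* element $t$. On average the first three translates already cover $2n-1$ points. So $A+t$ can contain few points that they are likely to miss. This is inequality (4) below, and we use it twice.

First, it shows at once that $A$ meets almost $n$ residue classes modulo the diameter of $B$. Second, it shows that below its median $A$ is closed under adding any $t\in B$, with $O(r)$ exceptions. This error is linear from the outset, so no boosting theorem is needed.

Several ingredients are borrowed, and all are reproved here. Reduction modulo the diameter is as in [8]. Inequalities (2) and (3) are the three-translate argument of [1]. The plan of finding a subgroup from the near-invariance of the projection of $A$ comes from [2]. The "$3/2$ argument" that ends Step 2 is classical and goes back to Freiman (see [6]).

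## 2. Proof of Theorem 2

All intervals are sets of integers.

### Normalisation

The case $n=1$ is trivial. If $n=2$, then $r=0$ and $|A+B|=3$, so $A$ is a translate of $B$. Assume that $n\ge3$, and translate $B$ so that $\min B=0$.

We may assume that $d=\gcd B$ equals $1$, by pulling the residue classes of $A$ modulo $d$ far apart. Precisely, put $\varphi(qd+j)=q+jM$ for $0\le j<d$, with $M$ large. Then $\varphi$ is injective on $A+B$, and $\varphi(a+b)=\varphi(a)+b/d$. So the pair $(\varphi(A),B/d)$ has the same $n$ and $r$. An $n$-term interval meets the image of at most one residue class of $A$, so the conclusion for this pair implies the conclusion for $(A,B)$.

Now $Q=[0,m]$, where $m=\max B$. From here on a *class* is a residue class modulo $m$, and $\pi:\mathbb Z\to\mathbb Z_m$ is the projection. Put
$$C=A\cup(A+m),\qquad S=\pi(A),\qquad s=|S|,\qquad v=n-1-s,$$
and let $h=|Q\setminus B|=m+1-n$.

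### Step 1. The key inequality

Every translate of $B$ or $-B$ meets exactly $n-1$ classes, whereas $A$ and $C$ meet $s$ classes. Hence
$$|(y+B)\setminus C|\ge v\quad\text{and}\quad|(y-B)\setminus A|\ge v\qquad\text{for all }y\in\mathbb Z.\tag{1}$$

If $Y\supseteq C$ is finite, then the largest element of $Y$ in any given class is not in $A$. Therefore
$$|Y|\ge n+|\pi(Y)|.\tag{2}$$

Choose $b\in B$ uniformly at random. By (1),
$$\mathbb E\,|(A+b)\setminus C|=\frac1n\sum_{a\in A}|(a+B)\setminus C|\ge v.\tag{3}$$
As $|C|\ge n+s$ by (2), we get $\mathbb E\,|C\cup(A+b)|\ge2n-1$. In particular, $r\ge0$.

Fix any $t\in B$. We always have $|C\cup(A+b)\cup(A+t)|\le2n-1+r$. So the expected number of points of $A+t$ outside $C\cup(A+b)$ is at most $r$. A point $y$ lies outside $A+b$ with probability $|(y-B)\setminus A|/n$. Thus
$$\boxed{\ \sum_{y\in(A+t)\setminus C}|(y-B)\setminus A|\le rn\qquad\text{for every }t\in B.\ }\tag{4}$$

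### Step 2. $B$ almost fills $[0,m]$

By (1), every term of the sum in (4) is at least $v$. By (3), for some $t$ there are at least $v$ terms. Hence $v\le\sqrt{rn}$. Put $\delta=v+r$, so that
$$\delta\le2\sqrt{rn},\qquad s+\delta=n-1+r,\qquad s-\delta\ge\tfrac23n-4\sqrt{rn}\ge\tfrac12n.$$

Let $T=\pi(B)$ and $H=T-T$, and note that $|T|=n-1$. Applying (2) to the sets $A+\{0,b,b',m\}$ gives
$$|(S+p)\cup(S+q)|\le n-1+r=s+\delta\qquad\text{for all }p,q\in T.$$
So $\delta\ge0$, and $|S\cap(S+g)|\ge s-\delta$ for every $g\in H$. Since $\sum_{g\in\mathbb Z_m}|S\cap(S+g)|=s^2$, it follows that
$$|H|\le\frac{s^2}{s-\delta}=s+\delta+\frac{\delta^2}{s-\delta}\le n-1+r+\frac{2\delta^2}{n}\le n-1+9r<\tfrac32|T|.$$

This forces $H$ to be a subgroup. Indeed, let $g=p-q$ with $p,q\in T$. The subsets $T-p$ and $T-q$ of $H$ share more than $|T|/2$ elements, so $T+g$ contains more than half of $T$. Hence, for any $g,g'\in H$, the sets $T+g$ and $T+g'$ intersect, which means that $g-g'\in H$.

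As $T\subseteq H$ and $\gcd B=1$, we conclude that $H=\mathbb Z_m$. The bound on $|H|$ now reads
$$h\le r+\frac{2\delta^2}{n}\le9r.\tag{5}$$

### Step 3. Below its median, $A$ is almost closed under adding $t\in B$

Choose $\mu\in A$ with at most $n/2$ elements of $A$ strictly on each side of it, and let $Z=(-\infty,\mu)\setminus C$. If $y\in Z$, then $y-B$ lies below $\mu$, so $|(y-B)\setminus A|\ge n/2$. By (4),
$$|(A+t)\cap Z|\le2r\qquad\text{for all }t\in B.\tag{6}$$

Let $R=\{a\in A:a+m<\mu\}$. For $a\in R$, the set $a+B$ lies below $\mu$ and meets $n-1$ classes. The part of $C$ below $\mu$ meets at most $\lfloor n/2\rfloor$ classes. So
$$|(a+B)\cap Z|\ge n-1-\lfloor n/2\rfloor\ge n/4.$$
By (6), at most $2rn$ pairs $(a,t)\in A\times B$ have $a+t\in Z$. Hence $|R|\le8r$.

Now put
$$U=A\cup[\mu,\infty),\qquad f(t)=|(U+t)\setminus U|.$$
For $t\in B$, a point of $(U+t)\setminus U$ lies below $\mu$, in $A+t$, and outside $A$. It therefore belongs to $(A+t)\cap Z$ or to $R+m$. So $f(t)\le10r$ for $t\in B$. Since $f(t+t')\le f(t)+f(t')$, we obtain
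$$f(t)\le20r\qquad\text{for all }t\in B+B.\tag{7}$$

### Step 4. $U$ is almost a half-line

We claim that some integer $x\le\mu$ satisfies
$$|U\cap(-\infty,x)|\le120r\qquad\text{and}\qquad|[x,\infty)\setminus U|\le60r.\tag{8}$$

If $r=0$, then $1\in B$ by (5). So $U+1\subseteq U$ by (7), and $x=\min U$ works.

Otherwise let $\ell=60r$, and note that $4\ell\le m$. For $\ell\le t<4\ell$, each of $B$ and $t-B$ omits at most $h\le9r$ points of $[0,t]$. So these two sets intersect, and $t\in B+B$.

List $U$ as $u_0<u_1<\cdots$, and consider the windows $W_i=[u_i+\ell,\,u_i+4\ell)$. By (7),
$$\sum_{i\ge0}|W_i\setminus U|=\sum_{t=\ell}^{4\ell-1}f(t)\le3\ell\cdot20r=\ell^2.$$
So there is $j\in[0,\ell)$ with
$$\sum_{i\equiv j\ (\mathrm{mod}\ \ell)}|W_i\setminus U|\le\ell.$$
For each $i$ in this sum, at least $\ell$ of the first $2\ell$ points of $W_i$ lie in $U$. Hence $u_{i+\ell}<u_i+3\ell$, which says that $W_{i+\ell}$ starts inside $W_i$.

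These windows therefore cover $[u_j+\ell,\infty)$, and so $U$ omits at most $\ell$ points of this half-line. Also, $U$ has at most $j+\ell\le2\ell$ elements below $u_j+\ell$. Thus $x=\min(u_j+\ell,\mu)$ satisfies (8).

### Step 5. Conclusion

Since $\mu\in A$, (8) says that $A$ has at most $120r$ elements below $x$ and omits at most $60r$ points of $[x,\mu]$. Apply the same result to the pair $(-A,\,m-B)$, with median $-\mu$. It gives $x'\ge\mu$ such that $A$ has at most $120r$ elements above $x'$ and omits at most $60r$ points of $[\mu,x']$. So $I=[x,x']$ satisfies
$$|A\setminus I|\le240r,\qquad|I\setminus A|\le120r.$$

Let $P$ be an $n$-term interval that contains $I$ or is contained in $I$. In either case,
$$|A\setminus P|=|P\setminus A|\le240r.$$

Finally, $P$ meets at least $n-1$ classes, because $m\ge n-1$. So $s\ge n-1-240r$, that is, $\delta\le241r$. Substituting this in (5) gives
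$$|Q|=n+h\le n+r+2\cdot241^2\,r^2/n\le n+r+120000\,r^2/n.$$
This proves Theorem 2, and with it Theorem 1. ∎

## 3. The sharp bound: proof of Theorem 3

We keep the normalisation and notation of Section 2. If $r=0$, then Theorem 2 suffices. So assume that $r\ge1$, which gives $m\ge n-1\ge19999r$. It is enough to find $b,b'\in B$ with
$$|A+\{0,b,b',m\}|\ge n+m,$$
since then $n+m\le2n-1+r$ and so $|Q|=m+1\le n+r$.

Translate $A$ so that $P=[0,n)$. Then each of $[0,m)\setminus A$ and $[0,m]\setminus B$ has at most $240r+h\le249r\le m/64$ elements. Let
$$E=\{x\in[0,m):\pi(x)\notin S\},\qquad F=E\cap[m/6,\,5m/6].$$
Thus $E$ represents the classes missed by $A$, and $|E|\le m/64$.

**Choice of $b$.** Let $B_0=B\cap[m/3,2m/3]$, so that $|B_0|\ge m/3-1-m/64\ge m/4$. For $b\in B_0$, let $e_b$ be the number of classes missed by both $A$ and $A+b$. This equals the number of pairs $(x,x')\in E^2$ with $x-x'\equiv b\pmod m$.

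Any such pair has a member in $F$, since otherwise $x-x'$ would be at distance less than $m/3$ from a multiple of $m$. Hence
$$\sum_{b\in B_0}e_b\le2|E||F|\le m|F|/32,$$
and we can fix $b\in B_0$ with $e_b\le|F|/8$.

Form $Y\subseteq A+\{0,b,m\}$ by adding to $C$ one point of $A+b$ from each class that meets $A+b$ but not $A$. By (2),
$$|Y|\ge n+m-|F|/8.$$

**Choice of $b'$.** For each $x\in F$, the set $Y$ has at most one point in the class of $x$. So we may choose $y_x\in\{x,x+m\}\setminus Y$. These points are distinct.

The number of representations $y_x=p+q$ with $p\in[0,m)$ and $q\in[0,m]$ is either $x+1$ or $m-x$, and so is at least $m/6$. At least $m/6-2m/64\ge n/8$ of them have $p\in A$ and $q\in B$. Thus each $y_x$ lies in $A+b'$ for at least one eighth of all $b'\in B$.

By averaging, some $A+b'$ contains at least $|F|/8$ of the points $y_x$. For this $b'$,
$$|A+\{0,b,b',m\}|\ge|Y|+|F|/8\ge n+m.\qquad∎$$

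**Remark.** The constants have not been optimised. The fourth translate is essential to (4), so this proof does not settle the conjecture in [2] that three translates suffice.

## References

1. B. Bollobás, I. Leader and M. Tiba, *Large sumsets from small subsets*, Israel J. Math. **268** (2025), 253–314; arXiv:2204.07559.
2. B. Bollobás, I. Leader and M. Tiba, *A strengthening of Freiman's $3k-4$ theorem*, arXiv:2204.09816.
3. M. Campos, G. Dahia and J. P. Marciano, *Counting sets with given doubling via dimension*, arXiv:2609.05384.
4. J. Fox, S. Luo, H. T. Pham and Y. Zhou, *Small subsets with large sumset: Beyond the Cauchy–Davenport bound*, arXiv:2210.07196.
5. G. A. Freiman, *The addition of finite sets I* (in Russian), Izv. Vysš. Učebn. Zaved. Matematika **6** (1959), 202–213.
6. G. A. Freiman, *On finite subsets of nonabelian groups with small doubling*, Proc. Amer. Math. Soc. **140** (2012), 2997–3002.
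7. Y. Jing and A. Mudgal, *Kemperman's inequality and Freiman's lemma via few translates*, arXiv:2307.03066.
8. V. F. Lev and P. Y. Smeliansky, *On addition of two distinct sets of integers*, Acta Arith. **70** (1995), 85–91.
9. X. Shao and W. Xu, *A robust version of Freiman's $3k-4$ theorem and applications*, arXiv:1711.11060.
10. Y. Stanchescu, *On addition of two distinct sets of integers*, Acta Arith. **75** (1996), 191–194.
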